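\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\IF{\mathbb F}
\def\La{\Lambda}
\def\Ga{\Gamma}

\title{Lattices without a common fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any $p$ subgroups of equal order in an elementary abelian $p$-group have a common transversal, while $p+1$ subgroups need not have one. We show that the former statement fails badly for general abelian $p$-groups. For every large prime $p$ the group $(\IZ/p^2\IZ)^2$ contains $O((p\log p)^{2/3})$ subgroups of order $p^2$ without a common transversal. Equivalently, there are this many sublattices of index $p^2$ in $\IZ^2$ without a common fundamental domain.

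A similar obstruction gives a negative answer to the Steinhaus problem, with no measurability assumption, for a class of lattices that includes $\IZ\times\IZ\times\sqrt5\,\IZ$ and the root lattices $A_4$ and $A_6$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an abelian group and let $A$ be a subgroup. A subset of $G$ is a \emph{transversal} of $A$ if it contains exactly one element from each coset of $A$. When $A$ is a lattice in $G=\IR^n$ one speaks of a fundamental domain. This article is about sets that are transversals of several subgroups at once.

Suppose first that $G$ is finite. Two subgroups of the same order always have a common transversal, by Hall's marriage theorem. The $p+1$ subgroups of order $p$ in $\IF_p^2$ do not, because their union is the whole group. In an elementary abelian $p$-group no smaller family can fail. Indeed, a vector space over $\IF_p$ is not a union of $p$ proper subspaces, and so a common complement to $p$ subspaces of equal dimension can be built one vector at a time. This suggests the following question.

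\begin{question}\label{q:main}
Let $A_1,\ldots,A_t$ be non-trivial subgroups of the same order in a finite abelian group, and let $p$ be the least prime dividing this order. Does $t\leq p$ imply that $A_1,\ldots,A_t$ have a common transversal?
\end{question}

As far as we know, the question goes back to Aivazidis, Loukaki and M\"uller \cite{ALM}, whose results on cyclic subgroups and on common complements point to a positive answer. Recently Loukaki and Spyridakis \cite{LS} determined exactly when three subgroups have a common transversal. We show that the answer to Question \ref{q:main} is negative, and that $p$ is not even the right order of magnitude.

\begin{theorem}\label{thm:main}
Let $p>10^7$ be a prime. The group $(\IZ/p^2\IZ)^2$ has subgroups $A_1,\ldots,A_t$, each of order $p^2$, that have no common transversal, where
$$t\leq 20\,(p\log p)^{2/3}<p.$$
\end{theorem}

Common fundamental domains for finitely many lattices were studied by Kolountzakis \cite{Kol}, and for two lattices by Han and Wang \cite{HW}. In that setting one often asks only that the translates of the domain tile almost everywhere. Our result covers this version too.

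\begin{corollary}\label{cor:lattices}
Let $p$ and $t$ be as in Theorem \ref{thm:main}. There are $t$ sublattices of index $p^2$ in $\IZ^2$ such that no subset of $\IR^2$ tiles almost all of the plane with each of them.
\end{corollary}

The subject originates in a problem of Steinhaus. A \emph{Steinhaus set} for a lattice $L\subseteq\IR^n$ is a subset of $\IR^n$ that meets every congruent copy of $L$ in exactly one point. Jackson and Mauldin \cite{JM} constructed such a set for $\IZ^2$. For $n\geq3$ there is no measurable one for $\IZ^n$, by Kolountzakis and Wolff \cite{KW}, and none for any integral lattice, by Chan and Mauldin \cite{CM}. These proofs use the Fourier transform and say nothing about non-measurable sets. For $\IZ^n$ with $n\geq4$ Goldstein excluded all sets (see \cite[Section 1]{GM}), by exhibiting a non-trivial coset of $\IZ^n$ in which every vector has the length of a lattice vector.

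Our second theorem needs neither measurability nor such a coset. Recall that $L$ is \emph{integral} if all inner products of its vectors are integers. An integral lattice is \emph{regular} if every positive integer that is a squared length in $L\otimes\IZ_\ell$ for all primes $\ell$ is a squared length in $L$. For instance, a lattice that is alone in its genus is regular. We write $\langle a,b,c\rangle$ for the diagonal quadratic form with coefficients $a,b,c$.

\begin{theorem}\label{thm:steinhaus}
Let $L\subseteq\IR^n$ be a regular integral lattice, and let $p\geq5$ be a prime. Suppose $L\otimes\IZ_p$ has an orthogonal summand isometric to $\langle1,-1,pu\rangle$ with $u\in\IZ_p^\times$. Then $L$ has no Steinhaus set.
\end{theorem}

If $n\geq4$ then the local hypothesis holds whenever $p$ divides the Gram determinant of $L$ exactly once, since a unimodular $\IZ_p$-lattice of rank at least $3$ splits off $\langle1,-1\rangle$. An even lattice containing $D_4$ is regular by Lagrange's four squares theorem, and so there are infinitely many examples in each dimension $n\geq5$. Here are three examples of small determinant.

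\begin{corollary}\label{cor:examples}
The lattice $\IZ\times\IZ\times\sqrt5\,\IZ$ in $\IR^3$ has no Steinhaus set. Neither do the root lattices $A_4$ and $A_6$.
\end{corollary}

The hypothesis of Theorem \ref{thm:steinhaus} fails for $\IZ^3$, and we do not settle the Steinhaus problem for that lattice. Nor do we know the best possible exponent in Theorem \ref{thm:main}.

Both proofs have two steps. A point of $(\IZ/p^2\IZ)^2$ is given by its first and its second $p$-adic digits. We first use finite geometry to show that, on a common transversal, the second digits are affine functions of the first along certain lines. We then show that this is incompatible with the carries of addition modulo $p^2$. The translation of transversals into permutations of $\IF_p$, with which the first step begins, already appears in \cite{JM} and \cite{GM}.

The article is organised as follows. In Section \ref{sec:basics} we collect some facts on functions over $\IF_p$ that omit many slopes. These are used in Section \ref{sec:rigid} to find a small set of slopes that only affine functions can omit. Theorem \ref{thm:main} and Corollary \ref{cor:lattices} are deduced in Section \ref{sec:proofmain}. Section \ref{sec:local} treats a $p$-adic version of the Steinhaus problem by means of the classification of ovoids due to Ball, Govaerts and Storme \cite{BGS}. In Section \ref{sec:proofsteinhaus} we return to $\IR^n$ and prove Theorem \ref{thm:steinhaus} and Corollary \ref{cor:examples}.

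\section{Basics on slopes}\label{sec:basics}
Let $p$ be an odd prime. For a function $f:\IF_p\to\IF_p$ we write $\Ga\subseteq\IF_p^2$ for its graph, and
$$D(f)=\left\{\frac{f(x)-f(x')}{x-x'};\ x\neq x'\right\}$$
for its set of slopes. Thus $c\notin D(f)$ if and only if $x\mapsto f(x)-cx$ is a permutation of $\IF_p$.

In this section we fix an integer $M$ with $2\leq M\leq p-1$, and a function $f$ such that at least $M$ elements of $\IF_p$ lie outside $D(f)$. We start with the classical power sum identities (see \cite{Redei} and \cite{LovaszSchrijver}).

\begin{lemma}\label{lem:moments}
If $g\in\IF_p[x,y]$ has degree at most $M-1$ then $\sum_{P\in\Ga}g(P)=0$.
\end{lemma}
\begin{proof}
Let $0\leq j\leq M-1$. As $j\leq p-2$, every $c\notin D(f)$ satisfies
$$\sum_{(x,y)\in\Ga}(y-cx)^j=\sum_{u\in\IF_p}u^j=0.$$
The left-hand side is a polynomial in $c$ of degree less than $M$, and hence all its coefficients vanish. The binomial coefficients $\binom ji$ are non-zero modulo $p$, so $\sum_\Ga x^iy^{j-i}=0$ for $0\leq i\leq j$.
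\end{proof}

\begin{lemma}\label{lem:support}
Let $0\leq j\leq M-1$, and let $g\in\IF_p[x,y]$ have degree at most $j$. If $g$ does not vanish on all of $\Ga$ then it is non-zero at more than $M-j$ points of $\Ga$. In particular, if $f$ is not affine then every line misses at least $M$ points of $\Ga$.
\end{lemma}
\begin{proof}
Suppose $g$ is non-zero at exactly $m$ points of $\Ga$, where $1\leq m\leq M-j$. Their first coordinates $x_1,\ldots,x_m$ are distinct. The polynomial $g\prod_{i=2}^m(x-x_i)$ has degree at most $M-1$, and it is non-zero at exactly one point of $\Ga$. This contradicts Lemma \ref{lem:moments}. For the last claim take $j=1$.
\end{proof}

The next lemma says that a line contains either few or many points of $\Ga$. A dichotomy of this kind was found by Ball and G\'acs \cite{BallGacs}. We give a short proof of the version we need, using Hilbert functions as in the theory of Cayley--Bacharach sets \cite{EGH}.

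\begin{lemma}\label{lem:dichotomy}
Let $\ell$ be a line in $\IF_p^2$ and put $m=\#(\Ga\cap\ell)$. Then $m\leq 2p/M$ or $m>M/4$.
\end{lemma}
\begin{proof}
We may assume that $1\leq m\leq M/4$. Put $\Ga'=\Ga\setminus\ell$. Let $W_j$ and $W_j'$ be the spaces of functions on $\Ga$ and on $\Ga'$, respectively, that are given by polynomials of degree at most $j$.

Let $m\leq j\leq M-m$. An element of $W_j$ that vanishes on $\Ga'$ is non-zero at no more than $m\leq M-j$ points, and so it is zero by Lemma \ref{lem:support}. Hence
$$\dim W_j=\dim W_j'.$$
By interpolation in the variable $x$, restriction maps $W_j$ onto the $m$-dimensional space of all functions on $\Ga\cap\ell$. Let $\lambda$ be a polynomial of degree one that defines $\ell$. The kernel of the restriction contains $\lambda W_{j-1}$, and this space is isomorphic to $W_{j-1}'$ because $\lambda$ has no zero on $\Ga'$. Therefore
$$\dim W_j'\geq\dim W_{j-1}'+m.$$
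Summing over $m\leq j\leq M-m$ we get
$$p\geq\dim W'_{M-m}\geq m(M-2m+1)\geq mM/2,$$
as required.
\end{proof}

\section{Constructing a small rigid set}\label{sec:rigid}
We call a set $T\subseteq\IF_p$ \emph{rigid} if every function $f:\IF_p\to\IF_p$ with $D(f)\cap T=\emptyset$ is affine. By a theorem of R\'edei and Megyesi \cite{Redei} a non-affine function has at least $(p+3)/2$ slopes, so that every set with $(p-1)/2$ elements is rigid. Refinements are due to Lov\'asz and Schrijver \cite{LovaszSchrijver} and to G\'acs \cite{Gacs}. We need only one rigid set, but we want it to be much smaller.

For the rest of this section let $p>10^7$, and set
\begin{equation}\label{eq:rM}
r=\left\lceil(2p\log p)^{1/3}\right\rceil,\qquad M=6r^2.
\end{equation}
Since $(2p\log p)^{1/3}>600$ and $8000(\log p)^2<p$ we have
\begin{equation}\label{eq:size}
2M+4\leq20\,(p\log p)^{2/3}<p.
\end{equation}
For points $P,Q\in\IF_p^2$ with distinct first coordinates let $\sigma(P,Q)\in\IF_p$ be the slope of the line joining them. A \emph{witness} is a tuple
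$$(P_1,\ldots,P_r,Q_1,\ldots,Q_r)\in(\IF_p^2)^{2r}$$
for which all the slopes $\sigma(P_i,Q_j)$ are defined and at least $r^2/2$ of them are distinct.

\begin{lemma}\label{lem:witness}
Suppose $f$ is not affine, and at least $M$ elements of $\IF_p$ lie outside $D(f)$. Then there is a witness whose points all lie on the graph $\Ga$ of $f$.
\end{lemma}
\begin{proof}
We will partition $\Ga$ into two non-empty sets $U$ and $V$, and choose $P_1,\ldots,P_r\in U$ and $Q_1,\ldots,Q_r\in V$ uniformly and independently. We claim that for a suitable partition
\begin{equation}\label{eq:collision}
\Pr\bigl(\sigma(P_i,Q_j)=\sigma(P_{i'},Q_{j'})\bigr)\leq\frac6M
\qquad\text{whenever }(i,j)\neq(i',j').
\end{equation}

First suppose that every line contains at most $2p/M$ points of $\Ga$. Take any partition with $\#U,\#V\geq p/3$. If $i\neq i'$ we fix all points except $P_i$. The event in (\ref{eq:collision}) then requires $P_i$ to lie on a given line, which has probability at most $(2p/M)/(p/3)=6/M$. If $i=i'$ then $j\neq j'$, and we argue in the same way with $Q_j$.

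Next suppose that some line $\ell$ contains more than $2p/M$ points of $\Ga$. Take $U=\Ga\cap\ell$ and $V=\Ga\setminus\ell$. Then $\#U>M/4$ by Lemma \ref{lem:dichotomy}, and $\#V\geq M$ by Lemma \ref{lem:support}. A line through a point of $V$ contains at most one point of $U$. If $i\neq i'$ we again fix all points except $P_i$, and find that the probability is at most $4/M$. If $i=i'$ and $j\neq j'$ then the event implies that either $Q_j=Q_{j'}$, or these points are distinct and $P_i$ lies on the line joining them. So the probability is at most $1/M+4/M$. This proves (\ref{eq:collision}).

Let $N$ be the number of quadruples $(i,j,i',j')$ with $\sigma(P_i,Q_j)=\sigma(P_{i'},Q_{j'})$. By (\ref{eq:collision}) its expectation is at most $r^2+6r^4/M=2r^2$. Choose points with $N\leq2r^2$. By the Cauchy--Schwarz inequality the number of distinct slopes $\sigma(P_i,Q_j)$ is then at least $r^4/N\geq r^2/2$.
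\end{proof}

\begin{proposition}\label{prop:rigid}
A uniformly random subset $T\subseteq\IF_p$ with $M$ elements is rigid with probability at least $1-p^{-2r}$.
\end{proposition}
\begin{proof}
If $T$ is not rigid then Lemma \ref{lem:witness} provides a witness none of whose slopes $\sigma(P_i,Q_j)$ lies in $T$. For a fixed witness this happens with probability at most
$$\left(1-\frac{r^2}{2p}\right)^M\leq\exp\left(-\frac{3r^4}{p}\right)\leq p^{-6r},$$
where we have used $r^3\geq2p\log p$. There are at most $p^{4r}$ witnesses, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Let $p\geq5$ be a prime and let $G=(\IZ/p^2\IZ)^2$. For $c\in\IF_p$ the product $pc$ is a well-defined element of $\IZ/p^2\IZ$. For $c\in\IF_p$ and $\tau\in\{1,2,3\}$ we define surjective homomorphisms $G\to\IZ/p^2\IZ$ by
\begin{align*}
\phi_c(s_1,s_2)&=s_1-pc\,s_2,\\
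\psi_c(s_1,s_2)&=s_2-pc\,s_1,\\
\chi_\tau(s_1,s_2)&=s_2-\tau s_1.
\end{align*}
Let $T\subseteq\IF_p$ be a rigid set, and consider the $2\#T+4$ subgroups
\begin{equation}\label{eq:family}
pG,\qquad\ker\phi_c\ \text{ and }\ \ker\psi_c\quad(c\in T),\qquad\ker\chi_\tau\quad(\tau=1,2,3).
\end{equation}
Each has order $p^2$. A set is a transversal of one of these kernels if and only if the corresponding homomorphism maps it bijectively to $\IZ/p^2\IZ$.

Suppose that $S$ is a common transversal of the subgroups (\ref{eq:family}). We identify $\IF_p$ with $\{0,\ldots,p-1\}$. Since $S$ is a transversal of $pG$, there are functions $z_1,z_2:\IF_p^2\to\IF_p$ such that $S$ consists of the points
$$s(x,y)=\bigl(x+pz_1(x,y),\ y+pz_2(x,y)\bigr)\qquad(0\leq x,y\leq p-1).$$

\begin{lemma}\label{lem:affine}
There are functions $a_1,b_1,a_2,b_2:\IF_p\to\IF_p$ such that
$$z_1(x,y)=a_1(x)+b_1(x)y,\qquad z_2(x,y)=a_2(y)+b_2(y)x.$$
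\end{lemma}
\begin{proof}
We have $\phi_c(s(x,y))=x+p(z_1(x,y)-cy)$. For $c\in T$ the map $\phi_c$ is injective on $S$, so for each fixed $x$ the function $y\mapsto z_1(x,y)-cy$ is a permutation. As $T$ is rigid, $y\mapsto z_1(x,y)$ is affine. The claim for $z_2$ follows in the same way from the maps $\psi_c$.
\end{proof}

For $\tau\in\{1,2,3\}$ and $k\in\{0,1\}$ we set
$$\Sigma(\tau,k)=\sum_{y=\tau x+k}\bigl(z_2(x,y)-\tau z_1(x,y)\bigr)\in\IF_p,$$
where the sum runs over the $p$ points of the indicated line in $\IF_p^2$.

\begin{lemma}\label{lem:carry}
For $\tau\in\{1,2,3\}$ we have $\Sigma(\tau,1)-\Sigma(\tau,0)=1$.
\end{lemma}
\begin{proof}
The points $s(x,y)$ with $y\equiv\tau x+k\pmod p$ are exactly those points of $S$ at which $\chi_\tau\equiv k\pmod p$. As $\chi_\tau$ is bijective on $S$, its values at these points are $k,k+p,\ldots,k+(p-1)p$. Their sum is $pk$ modulo $p^2$.

On the other hand, each of $x$ and $y$ runs once through $0,\ldots,p-1$ along the line. Evaluating the same sum from the definition of $\chi_\tau$ gives
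$$pk\equiv(1-\tau)\frac{p(p-1)}2+p\,\Sigma(\tau,k)\pmod{p^2}.$$
Now subtract the case $k=0$ from the case $k=1$.
\end{proof}

Put $\beta_i=\sum_{u\in\IF_p}b_i(u)$. Using Lemma \ref{lem:affine}, and parametrising the line once by $x$ and once by $y$, we find
\begin{align*}
\sum_{y=\tau x+k}z_1(x,y)&=\sum_{x}\bigl(a_1(x)+\tau xb_1(x)\bigr)+k\beta_1,\\
\sum_{y=\tau x+k}z_2(x,y)&=\sum_{y}\bigl(a_2(y)+\tau^{-1}yb_2(y)\bigr)-k\tau^{-1}\beta_2.
\end{align*}
So Lemma \ref{lem:carry} says that $-\tau^{-1}\beta_2-\tau\beta_1=1$, that is,
$$\beta_1\tau^2+\tau+\beta_2=0\qquad\text{for }\tau=1,2,3.$$
A non-zero polynomial of degree at most two cannot have three roots in $\IF_p$. Hence the subgroups (\ref{eq:family}) have no common transversal.

If $p>10^7$ then by Proposition \ref{prop:rigid} we can take $\#T=M$ with $M$ as in (\ref{eq:rM}). In view of (\ref{eq:size}) this proves Theorem \ref{thm:main}.

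We remark that all subgroups in (\ref{eq:family}) other than $pG$ are cyclic, and that $(1,4)$ generates a common complement to them. So it takes only one non-cyclic subgroup to destroy all common transversals.

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
Let $L_1,\ldots,L_t$ be the preimages in $\IZ^2$ of the subgroups in Theorem \ref{thm:main}. Suppose $F\subseteq\IR^2$ is such that, for each $i$, almost every $v\in\IR^2$ satisfies $\#(F\cap(v+L_i))=1$. As $\IZ^2$ is countable we can choose $v$ so that this holds at all points of $v+\IZ^2$, and for all $i$. Then $(F-v)\cap\IZ^2$ is a common transversal of $L_1,\ldots,L_t$ in $\IZ^2$. Its reduction modulo $p^2$ contradicts Theorem \ref{thm:main}.
\end{proof}

\section{A $p$-adic Steinhaus problem}\label{sec:local}
In this section $p\geq5$ is a prime, and $q$ denotes the quadratic form
$$q(a,b,c)=b^2-ac,$$
over $\IQ_p$ as well as over $\IF_p$. We put $\La_0=\IZ_p^3$ and $E=\IZ_p\times p\IZ_p\times p\IZ_p$.

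\begin{proposition}\label{prop:local}
There is no transversal $X$ of $E$ in $\IQ_p^3$ such that
\begin{equation}\label{eq:separated}
q(s-s')\notin p\IZ_p\qquad\text{for all distinct }s,s'\in X.
\end{equation}
\end{proposition}

The role of the rigid set is now played by the following result from \cite{BGS}. Let $Q(4,p)$ be a non-singular quadric in projective $4$-space over $\IF_p$. An \emph{ovoid} is a set of $p^2+1$ points of $Q(4,p)$, no two of which are orthogonal under the polar form.

\begin{theorem}[Ball, Govaerts, Storme]\label{thm:BGS}
If $p$ is prime then every ovoid of $Q(4,p)$ is an elliptic quadric cut out by a hyperplane.
\end{theorem}

We use it in its affine form.

\begin{lemma}\label{lem:plane}
Let $O\subseteq\IF_p^3$ be a set of $p^2$ points with $q(v-v')\neq0$ for all distinct $v,v'\in O$. Then $O$ is an affine plane.
\end{lemma}
\begin{proof}
Consider the quadric $q(v)-x_0x_4=0$ with coordinates $(x_0:v:x_4)$. The polar form takes the value $-q(v-v')$ on the pair $(1,v,q(v))$, $(1,v',q(v'))$, and the value $-1$ on the pair $(1,v,q(v))$, $(0,0,1)$. So the points $(1:v:q(v))$ with $v\in O$, together with $(0:0:1)$, form an ovoid. By Theorem \ref{thm:BGS} they lie on a hyperplane. As it contains $(0:0:1)$, its equation does not involve $x_4$. Hence $O$ is contained in an affine plane, and it has as many points as that plane.
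\end{proof}

From now on we suppose that $X$ is a transversal of $E$ satisfying (\ref{eq:separated}). After a translation we have $0\in X$. We call a $\IZ_p$-lattice in $\IQ_p^3$ \emph{standard} if it has a basis $e,w,f$ with
\begin{equation}\label{eq:standard}
q(ae+bw+cf)=b^2-ac.
\end{equation}
Such a basis has determinant $\pm1$, so every standard lattice has the same Haar measure as $\La_0$.

\begin{lemma}\label{lem:localplane}
Let $\La$ be a standard lattice and let $s\in X$. Then reduction modulo $p\La$ maps $(X-s)\cap\La$ bijectively onto a two-dimensional subspace of $\La/p\La$, and $q$ is anisotropic on this subspace.
\end{lemma}
\begin{proof}
The form $q$ takes values in $p\IZ_p$ on the subgroup $\IZ_pe+p\La$, which has index $p^2$ in $\La$. By (\ref{eq:separated}) every coset of $\La$ therefore contains at most $p^2$ points of $X$.

Choose $k\geq0$ so large that $p^{-k}\La_0$ contains both $s$ and $\La$. This group is a union of $p^{3k}$ cosets of $\La$. It is also a union of $p^{3k+2}$ cosets of $E$, and hence contains $p^{3k+2}$ points of $X$. So each of these cosets of $\La$ contains exactly $p^2$ points of $X$.

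By (\ref{eq:separated}) the $p^2$ points of $(X-s)\cap\La$ remain distinct modulo $p\La$, and their images satisfy the hypothesis of Lemma \ref{lem:plane}. They include $0$, so they form a subspace. It is anisotropic, again by (\ref{eq:separated}).
\end{proof}

Let $\Pi\subseteq\La_0/p\La_0$ be the image of $X\cap\La_0$. For $v\in\Pi$ we write $s(v)$ for the point of $X\cap\La_0$ above $v$.

\begin{lemma}\label{lem:progression}
Let $u\in\Pi$ be such that $q(u)$ is a non-zero square in $\IF_p$. Let $\lambda:\La_0\to\IZ_p$ be a linear form whose reduction modulo $p$ vanishes at $u$. Then, for every $v\in\Pi$,
$$\lambda(s(v+2u))-2\lambda(s(v+u))+\lambda(s(v))\equiv0\pmod{p^2}.$$
\end{lemma}
\begin{proof}
By Hensel's lemma there is $w\in\La_0$ with $q(w)=1$ whose reduction $\overline w$ spans $\IF_pu$. The orthogonal complement of $w$ in $\La_0$ is unimodular, and its determinant agrees with that of the form $-ac$ up to the square of a unit. So $w$ extends to a basis $e,w,f$ of $\La_0$ satisfying (\ref{eq:standard}). For $t\in\IF_p$ we can write
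$$s(v+t\overline w)-s(v)=p\alpha_te+b_tw+p\gamma_tf,$$
with $\alpha_t,b_t,\gamma_t\in\IZ_p$ and $b_t\equiv t\pmod p$.

The lattice $\La$ with basis $p^{-1}e,w,pf$ is standard. In this basis the above vector has coordinates $(p^2\alpha_t,b_t,\gamma_t)$, which reduce to $(0,t,\gamma_t)$. By Lemma \ref{lem:localplane} these reductions lie in an anisotropic two-dimensional subspace of $\La/p\La$. They also lie in the subspace on which the first coordinate vanishes, and that subspace contains the isotropic vector $(0,0,1)$. The two subspaces are therefore distinct and meet in a line. It follows that $\gamma_t\equiv t\gamma_1\pmod p$. Exchanging $e$ and $f$ gives $\alpha_t\equiv t\alpha_1\pmod p$.

Since $\lambda(w)\in p\IZ_p$ we conclude that
$$\lambda(s(v+t\overline w))-\lambda(s(v))\equiv pt\left(\alpha_1\lambda(e)+\frac{\lambda(w)}p+\gamma_1\lambda(f)\right)\pmod{p^2}.$$
The right-hand side is linear in $t\in\IF_p$, and the lemma follows.
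\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
An anisotropic binary form over $\IF_p$ takes the value $1$ exactly $p+1$ times. So $\Pi$ contains $(p+1)/2\geq3$ lines through the origin on which the values of $q$ are squares. We choose a basis $u_1,u_2$ of $\Pi$ such that $u_1$, $u_2$ and $u_1+u_2$ span three of these lines. Let $\lambda_1,\lambda_2:\La_0\to\IZ_p$ be linear forms whose reductions restrict to the dual basis on $\Pi$. We define functions $z_1,z_2:\IZ^2\to\IF_p$ by
\begin{align*}
\lambda_1(s(xu_1+yu_2))&\equiv x+pz_1(x,y)\pmod{p^2},\\
\lambda_2(s(xu_1+yu_2))&\equiv y+pz_2(x,y)\pmod{p^2}.
\end{align*}
Let $\Delta_1,\Delta_2,\Delta_3$ be the forward difference operators with steps $(1,0)$, $(0,1)$ and $(1,1)$. They commute, and $\Delta_3=\Delta_1+\Theta$, where $\Theta=(1+\Delta_1)\Delta_2$. In characteristic $p$ we have
\begin{equation}\label{eq:period}
(\Delta_1^pz_1)(x,y)=z_1(x+p,y)-z_1(x,y)=-1.
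\end{equation}
Applying Lemma \ref{lem:progression} to the pairs $(u_2,\lambda_1)$, $(u_1,\lambda_2)$ and $(u_1+u_2,\lambda_1-\lambda_2)$ yields
$$\Delta_2^2z_1=0,\qquad\Delta_1^2z_2=0,\qquad\Delta_3^2(z_1-z_2)=0.$$
The first relation gives $\Theta^2z_1=0$, and the other two give $\Delta_1^2\Delta_3^2z_1=0$. Now
$$(\Delta_1-2\Theta)\Delta_3^2=(\Delta_1-2\Theta)(\Delta_1+\Theta)^2=\Delta_1^3-(3\Delta_1+2\Theta)\Theta^2.$$
Multiplying by $\Delta_1^2$ and applying both sides to $z_1$, we get $\Delta_1^5z_1=0$. As $p\geq5$, this contradicts (\ref{eq:period}).
\end{proof}

\section{Proof of Theorem \ref{thm:steinhaus}}\label{sec:proofsteinhaus}
Let $L$ and $p$ be as in Theorem \ref{thm:steinhaus}, and suppose that $S$ is a Steinhaus set for $L$. We put
$$S_1=S\cap L[1/p],\qquad\text{where } L[1/p]=\bigcup_{k\geq0}p^{-k}L.$$
Then $S_1$ is a transversal of $L$ in $L[1/p]$.

\begin{lemma}\label{lem:nonintegral}
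If $s,s'\in S_1$ are distinct then $|s-s'|^2\notin\IZ_p$.
\end{lemma}
\begin{proof}
The number $m=|s-s'|^2$ is positive and lies in $\IZ[1/p]$. Suppose it lies in $\IZ_p$, so that it is an integer. For every prime $\ell\neq p$ it is the squared length of $s-s'\in L\otimes\IZ_\ell$. It is also a squared length in $L\otimes\IZ_p$, because $\langle1,-1\rangle$ represents all of $\IZ_p$. As $L$ is regular, some vector of $L$ has squared length $m$. But then a congruent copy of $L$ contains both $s$ and $s'$, which is impossible.
\end{proof}

Write $L\otimes\IZ_p=E\perp E'$, where $E$ is isometric to $\langle1,-1,pu\rangle$, and let $V=E\otimes\IQ_p$. Since
$$L[1/p]/L\cong(L\otimes\IQ_p)/(L\otimes\IZ_p),$$
the set $S_1$ is a transversal of $L\otimes\IZ_p$ in $L\otimes\IQ_p$. Hence the orthogonal projection onto $V$ maps $S_1\cap(V+E')$ bijectively onto a transversal $X$ of $E$ in $V$. Squared lengths in $E'$ lie in $\IZ_p$. So Lemma \ref{lem:nonintegral} shows that the squared length of the difference of two distinct points of $X$ never lies in $\IZ_p$.

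We choose coordinates $\alpha,\beta,\gamma$ on $V$ in which $E=\IZ_p^3$ and the squared length is $\alpha\gamma+pu\beta^2$. Setting
$$a=\alpha,\qquad b=p\beta,\qquad c=-p\gamma/u,$$
we get $E=\IZ_p\times p\IZ_p\times p\IZ_p$ in the coordinates $a,b,c$, and
$$b^2-ac=\frac pu\left(\alpha\gamma+pu\beta^2\right).$$
Thus $X$ satisfies (\ref{eq:separated}), contrary to Proposition \ref{prop:local}. This proves Theorem \ref{thm:steinhaus}.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The form $x^2+y^2+5z^2$ represents every positive integer that is not of the shape $4^k(8l+3)$; see \cite[pp.~112--113]{Dickson}. The excluded integers are not represented over $\IZ_2$, as one checks modulo $4$ and modulo $8$. So $\IZ\times\IZ\times\sqrt5\,\IZ$ is regular. Since $-1$ is a square in $\IZ_5$, the form is isometric to $\langle1,-1,5\rangle$ over $\IZ_5$, and Theorem \ref{thm:steinhaus} applies with $p=5$.

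The lattices $A_4$ and $A_6$ have Gram determinants $5$ and $7$, and each is alone in its genus (see \cite[Chapter 15]{CS}). Theorem \ref{thm:steinhaus} applies with $p=5$ and $p=7$, respectively.
\end{proof}

\end{document}
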